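\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\db}{\bar\partial}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ch}{\mathrm{ch}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title{On flat connections for numerically flat bundles on compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Demailly, Peternell and Schneider \cite{DPS} proved that a numerically flat vector bundle on a compact K\"ahler manifold is a successive extension of unitary flat bundles. By work of Simpson \cite{Si} and Deng \cite{De}, the extension itself is then flat. The first statement is now known on every compact complex manifold. Cao, Deng and Matsumura ask whether the second is also true in this generality \cite[Question 5.4]{CDM}. They point out that the known proofs depend on the $\partial\db$-lemma.

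We answer this question in every dimension. Our main result, Theorem \ref{main}, says that the answer is yes on \emph{all} compact complex surfaces. The new case is that of odd first Betti number, where the $\partial\db$-lemma is false. The proof makes no use of the classification of surfaces, so it covers class VII completely. As a consequence, a semistable bundle on any compact complex surface is flat if and only if its real Chern classes vanish (Corollary \ref{semi}).

Theorem \ref{counter} says that the answer is no in every dimension $\ge 3$. The first counterexample is very simple. Two further ones show that the natural remedies fail: it is not enough that the manifold satisfies the $\partial\db$-lemma, nor that all extensions of one unitary bundle by another are flat.

The closest earlier work known to us is the non-abelian Hodge correspondence of Pan, Zhang and Zhang \cite{PZZ} for certain non-K\"ahler manifolds. On a surface its hypotheses force $b_1$ to be even.

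In section \ref{s2} we recall the basic notions and translate the question into a system of differential equations. Section \ref{s3} contains the Hodge theory needed to solve them on a surface.

\section{Numerically flat bundles}
\label{s2}

All manifolds are compact and connected. A \emph{unitary bundle} on a complex manifold $X$ is a Hermitian vector bundle $V$ with a flat metric connection. We write $d=\partial+\db$ for this connection, and we regard $V$ as a holomorphic bundle by means of $\db$. The space of smooth $V$-valued $(p,q)$-forms is $A^{p,q}(V)$, and $V^0$ is the space of parallel sections. The words closed and exact refer to $d$. The parts of type $(1,0)$ and $(0,1)$ of a $1$-form $a$ are $a'$ and $a''$.

A holomorphic bundle $E$ is \emph{numerically flat} if $E$ and $E^*$ are nef in the sense of \cite{DPS}.

\begin{theorem}
\label{filt}
A holomorphic bundle $E$ on $X$ is numerically flat if and only if it has a filtration by holomorphic subbundles
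\begin{equation}
\label{eq1}
0=E_0\subset E_1\subset\dots\subset E_k=E
\end{equation}
whose quotients $V_i=E_i/E_{i-1}$ are unitary bundles.
\end{theorem}

\begin{proof}
Extensions of nef bundles are nef by \cite{DPS}. For the other implication see \cite[Theorem 1.18]{DPS} in the K\"ahler case, \cite{LNZ} for a class of manifolds containing all surfaces, and \cite[\S 5]{CDM} in general.
\end{proof}

\begin{defn}
A connection on $E$ is called adapted to \eqref{eq1} if it is holomorphic and flat, preserves every $E_i$, and induces the unitary connection on every $V_i$.
\end{defn}

Our positive result produces adapted connections, while our counterexamples have no flat holomorphic connection at all. So the answers do not depend on how strictly one interprets compatibility with the filtration.

We use the standard description of filtered bundles by nilpotent matrices of forms, as in \cite[\S 3]{Si}. For $j\ge1$ put
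\[
N_j=\bigoplus_i \Hom(V_i,V_{i-j}).
\]
These are unitary bundles, zero for $j\ge k$, and composition $N_i\otimes N_j\to N_{i+j}$ is parallel. A smooth splitting of \eqref{eq1} identifies $E$ with $\bigoplus V_i$, with holomorphic structure $\db+\sum\alpha_j$ where $\alpha_j\in A^{0,1}(N_j)$. Integrability means
\begin{equation}
\label{eq2}
\db\alpha_j+\sum_{0<i<j}\alpha_i\wedge\alpha_{j-i}=0 .
\end{equation}
Let $f$ be a smooth section of $N_j$. Changing the splitting by $1+f$ adds $\db f$ to $\alpha_j$ and does not affect the $\alpha_i$ with $i<j$.

To construct an adapted connection $d+\sum A_j$, we have to find a splitting and $N_j$-valued $1$-forms $A_j$ with
\begin{equation}
\label{eq3}
A_j''=\alpha_j\quad\text{and}\quad dA_j+R_j=0,\qquad\text{where } R_j=\sum_{0<i<j}A_i\wedge A_{j-i}.
\end{equation}

\section{Unitary bundles on compact complex surfaces}
\label{s3}

In this section $X$ is a surface. By Gauduchon's theorem \cite{Ga} there is a positive $(1,1)$-form $\kappa$ with $\partial\db\kappa=0$, and we fix one. For trivial coefficients the results up to Lemma \ref{exact} are known from the work of Gauduchon, Buchdahl \cite{Bu2}, Lamari \cite{La} and Teleman \cite{Te}. We need them with unitary coefficients and therefore give the proofs.

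For forms $a,b$ with values in a unitary bundle $V$, put $\langle a,b\rangle=\sum a_m\wedge\bar b_m$. The components are taken in a local parallel orthonormal frame. A form $\gamma\in A^{1,1}(V)$ is \emph{primitive} if $\gamma\wedge\kappa=0$. In this case $\langle\gamma,\gamma\rangle$ is a negative multiple of $|\gamma|^2\kappa^2$. For $\sigma\in A^{0,2}(V)$, the form $\langle\sigma,\sigma\rangle$ is a positive multiple of $|\sigma|^2\kappa^2$.

For $\gamma\in A^{1,1}(V)$ define $\deg\gamma\in V^0$ by
\[
\langle\deg\gamma,v\rangle=\int_X\langle\gamma,v\rangle\wedge\kappa\qquad\text{for all }v\in V^0 .
\]
Since $\partial\db\kappa=0$, we have $\deg\partial\db f=0$ for every smooth section $f$.

\begin{lemma}
\label{ell}
{\bf a} If $\partial\db f$ is primitive, then $f$ is parallel.

{\bf b} Let $\gamma\in A^{1,1}(V)$ be closed with $\deg\gamma=0$ and $\int_X\langle\gamma,\gamma\rangle\ge0$. Then $\gamma=\partial\db f$ for a smooth section $f$.

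{\bf c} A closed form $\sigma\in A^{0,2}(V)$ which is $\db$-exact is zero.
\end{lemma}

\begin{proof}
{\bf a} The assumption gives
\[
i\partial\db|f|^2\wedge\kappa=\bigl(i\langle\partial f,\partial f\rangle-i\langle\db f,\db f\rangle\bigr)\wedge\kappa .
\]
The left side has integral zero. The right side is a positive multiple of $|df|^2\kappa^2$.

{\bf b} The operator $P(f)=(i\partial\db f\wedge\kappa)/\kappa^2$ has the principal symbol of $d^*d$ up to a non-zero constant. Hence it is elliptic of index zero. By {\bf a} its kernel is $V^0$, so its image has codimension $\dim V^0$. The image is orthogonal to $V^0$ and therefore equals the orthogonal complement of $V^0$. Thus there is an $f$ for which $\gamma_0=\gamma-\partial\db f$ is primitive. Since $\partial\db f=d\db f$, Stokes' theorem gives
\[
\int_X\langle\gamma_0,\gamma_0\rangle=\int_X\langle\gamma,\gamma\rangle\ge0,
\]
and so $\gamma_0=0$.

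{\bf c} Let $\sigma=\db\beta$. For reasons of type $\langle\sigma,\sigma\rangle=\langle d\beta,\sigma\rangle$, and this form is exact.
\end{proof}

\begin{lemma}
\label{theta}
Suppose that $\deg\partial a\ne0$ for some scalar $\db$-closed $(0,1)$-form $a$. Then there is a real closed $1$-form $\theta$ with $\deg\partial\theta''=i$.
\end{lemma}

\begin{proof}
Scale $a$ so that $\deg\partial a=i$. The real form $\gamma=d(a+\bar a)=\partial a+\overline{\partial a}$ is exact, of type $(1,1)$ and of degree zero. By Lemma \ref{ell}\,b we have $\gamma=\partial\db f$. Since $\gamma$ is real, we may replace $f$ by $(f-\bar f)/2$ and assume $\bar f=-f$. Then
\[
\theta=a+\bar a+\tfrac12(\partial f-\db f)
\]
has the required properties.
\end{proof}

If the hypothesis of the lemma holds, we choose such a $\theta$. Otherwise we put $\theta=0$. In both cases let
\[
\eta=d\theta''=-d\theta' .
\]
This is an exact, purely imaginary form of type $(1,1)$. For a unitary bundle $V$ we define a space of closed $1$-forms by
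\[
\Hh(V)=\{\,b+\theta v \;:\; b\in A^{0,1}(V),\ db=0,\ v\in V^0\,\}.
\]

\begin{prop}
\label{hone}
The map $\Hh(V)\to H^{0,1}_{\db}(X,V)$, $a\mapsto[a'']$, is bijective.
\end{prop}

\begin{proof}
Let $\alpha\in A^{0,1}(V)$ be $\db$-closed. If $\theta\ne0$, put $v=-i\deg\partial\alpha$. If $\theta=0$, then $\deg\partial\langle\alpha,w\rangle=0$ for all $w\in V^0$. Hence $\deg\partial\alpha=0$, and we put $v=0$. In both cases $d(\alpha-\theta''v)$ is an exact $(1,1)$-form of degree zero. By Lemma \ref{ell}\,b it equals $d\db f$ for some $f$. So $b=\alpha-\theta''v-\db f$ is closed, which proves surjectivity.

If $b+\theta''v=\db f$, then $\eta v=\partial\db f$. Taking degrees we find $\theta v=0$. Hence $\partial\db f=0$, so $f$ is parallel and $b=0$.
\end{proof}

It follows that every closed scalar $1$-form is cohomologous to the sum of a unique element of $\Hh(\C)$ and a unique closed $(1,0)$-form. Therefore $\theta\ne0$ exactly when $b_1(X)$ is odd. In this case $\eta$ is exact but not $\partial\db$-exact, and this has strong consequences for products.

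\begin{lemma}
\label{exact}
Assume $\theta\neq0$. Every closed $\gamma\in A^{1,1}(V)$ with $\int_X\langle\gamma,\gamma\rangle\ge0$ has the form $\gamma=\eta v+\partial\db f$ with $v\in V^0$.
\end{lemma}

\begin{proof}
Take $v=-i\deg\gamma$. Subtracting the exact form $\eta v$ from $\gamma$ makes the degree zero and does not change the integral. Now use Lemma \ref{ell}\,b.
\end{proof}

\begin{lemma}
\label{wedge}
Assume $\theta\ne0$. Let $b_1,b_2$ be closed $(0,1)$-forms with values in unitary bundles $W_1,W_2$. Then $b_1\wedge b_2=0$ in $A^{0,2}(W_1\otimes W_2)$.
\end{lemma}

\begin{proof}
Consider $b=(b_1,b_2)$, with values in $W_1\oplus W_2$. The scalar $(1,1)$-form $\gamma=-i\langle b,b\rangle$ is closed and semipositive. By Lemma \ref{exact} it is exact, so $\int_X\gamma^2=0$. If $\beta_m$ are the local components of $b$, then $\gamma^2$ is a positive multiple of $\sum_{m,l}|\beta_m\wedge\beta_l|^2\kappa^2$. Hence all $\beta_m\wedge\beta_l$ vanish.
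\end{proof}

We now refine the choice of $\theta$. Suppose that $\theta\ne0$ and that some unitary bundle has a non-zero closed $(0,1)$-form $b_0$. Fix $b_0$ and put
\[
\Omega=-i\langle b_0,b_0\rangle .
\]
The components of a closed $(0,1)$-form are antiholomorphic, so $\Omega\ne0$ on a dense open set $U$. By Lemma \ref{wedge} we can write $\Omega=i\,\bar e\wedge e$ locally on $U$, with a smooth $(0,1)$-form $e$. By the same lemma, every closed $(0,1)$-form with values in any unitary bundle is a multiple of $e$ there.

Lemma \ref{exact} gives $\Omega=-it(\eta+\partial\db u)$, where $t=\deg\Omega>0$. We may take $u$ real, because $\Omega$ is real and $\eta$ is purely imaginary. Replacing $\theta$ by $\theta+du$ preserves the properties in Lemma \ref{theta}. Thus, whenever such a $b_0$ exists, we may and do assume
\begin{equation}
\label{eq4}
\eta=\tfrac{i}{t}\,\Omega .
\end{equation}

\begin{defn}
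We are in the exceptional case if $\theta\ne0$, a form $b_0$ as above exists, and $\theta''\wedge b_0=0$ after the normalization \eqref{eq4}.
\end{defn}

We shall not need to know whether this case actually occurs.

\begin{prop}
\label{prod}
Suppose that we are not in the exceptional case. Let $W$ be a unitary bundle. Let $R$ be a finite sum of forms $m(a_1\wedge a_2)$, where the $W_\nu$ are unitary bundles, $a_\nu\in\Hh(W_\nu)$, and $m:W_1\otimes W_2\to W$ is parallel. If the $(0,2)$-part of $R$ is $\db$-exact, then $R=0$.
\end{prop}

\begin{proof}
If $\theta=0$, then $R$ is closed of type $(0,2)$ and Lemma \ref{ell}\,c applies.

Let $\theta\ne0$. Since $\theta\wedge\theta=0$, Lemma \ref{wedge} shows that $R=\theta\wedge b$ for a closed form $b\in A^{0,1}(W)$. Suppose $b\ne0$. Then \eqref{eq4} is in force, so
\[
d(\theta''\wedge b)=\eta\wedge b=0 .
\]
Now $\theta''\wedge b$ is the $(0,2)$-part of $R$, so it vanishes by Lemma \ref{ell}\,c. On a dense open set $b$ is a non-zero multiple of $e$. Hence $\theta''$ is a multiple of $e$ there. By continuity $\theta''\wedge b_0=0$, which was excluded.
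\end{proof}

In the exceptional case we use a different argument. Call a $1$-form $a$ with values in a unitary bundle \emph{transverse} if $a\wedge\Omega=0$. Equivalently, its components are linear combinations of $e$ and $\bar e$ at each point of $U$. In the exceptional case $\theta''$, its conjugate $\theta'$, and all elements of the spaces $\Hh(V)$ are transverse.

\begin{prop}
\label{trans}
Suppose that we are in the exceptional case. Let $R$ be a closed $2$-form with values in a unitary bundle $V$, whose components are multiples of $\Omega$ at each point of $U$. Then $R$ has type $(1,1)$, and $R=-dB$ for a transverse form $B\in A^{1,0}(V)$.
\end{prop}

\begin{proof}
On $U$ the form $R$ has type $(1,1)$ and satisfies $\langle R,R\rangle=0$ and $R\wedge\Omega=0$. By continuity this holds on $X$. Lemma \ref{exact} gives $R=\eta v+\partial\db f$. Put
\[
B=\theta'v+\partial f .
\]
Then $dB=-R$, and it remains to show that $\partial f$ is transverse. By \eqref{eq4} and $\Omega^2=0$ we have $\partial\db f\wedge\Omega=0$. Since $\Omega$ is closed of type $(1,1)$, it follows that
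\[
0=\int_X d\bigl(i\langle f,\partial f\rangle\wedge\Omega\bigr)=\int_X i\langle\partial f,\partial f\rangle\wedge\Omega .
\]
The last integrand is non-negative, so it vanishes. This says that the components of $\partial f$ are multiples of $\bar e$ on $U$.
\end{proof}

\section{Flat connections on compact complex surfaces}
\label{s4}

\begin{theorem}
\label{main}
Let $E$ be a numerically flat bundle on a compact complex surface. For every filtration \eqref{eq1} with unitary quotients there is an adapted connection on $E$.
\end{theorem}

\begin{proof}
We solve \eqref{eq3} by induction on $j$. In the exceptional case we require in addition that $A_j$ be transverse. In all other cases we require $A_j\in\Hh(N_j)$.

Suppose that the $A_i$ have been found for $i<j$. By \eqref{eq2}, the $(0,2)$-part of $R_j$ is $-\db\alpha_j$.

Assume first that the case is not exceptional. Proposition \ref{prod} gives $R_j=0$, hence $\db\alpha_j=0$. By Proposition \ref{hone} there are $A_j\in\Hh(N_j)$ and a section $f$ of $N_j$ with $A_j''=\alpha_j+\db f$. After changing the splitting by $1+f$ we have $A_j''=\alpha_j$, and the earlier equations are unaffected. Since $A_j$ is closed, \eqref{eq3} holds for $j$.

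Now consider the exceptional case. Inserting $dA_i=-R_i$ for $i<j$, we find
\[
dR_j=-\sum_{p+q+r=j}A_p\wedge A_q\wedge A_r+\sum_{p+q+r=j}A_p\wedge A_q\wedge A_r=0 .
\]
The $A_i$ are transverse, so the components of $R_j$ are multiples of $\Omega$ on $U$. By Proposition \ref{trans} the form $R_j$ has type $(1,1)$, and $R_j=-dB$ with $B$ transverse of type $(1,0)$. In particular $\db\alpha_j=0$. As before, we change the splitting so that $\alpha_j=a''$ with $a\in\Hh(N_j)$. Then $A_j=a+B$ is transverse and satisfies \eqref{eq3}.

The induction stops because $N_j=0$ for $j\ge k$.
\end{proof}

The degree of a torsion-free sheaf with respect to $\kappa$ is the degree of a first Chern form of its determinant. Semistability refers to the resulting slope. For projective surfaces the next statement is due to Simpson \cite[Corollary 3.10]{Si}.

\begin{cor}
\label{semi}
Let $E$ be a holomorphic bundle on a compact complex surface $X$ which is semistable for some Gauduchon metric $\kappa$. The following are equivalent:

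{\bf a} $E$ has a flat holomorphic connection.

{\bf b} $E$ has a holomorphic connection.

{\bf c} The classes $c_1(E)$ and $c_2(E)$ vanish in $H^*(X,\R)$.
\end{cor}

\begin{proof}
Clearly {\bf a} implies {\bf b}. The curvature of a holomorphic connection has type $(2,0)$. Hence $c_2(E)=0$, and $c_1(E)$ is represented by a closed $(2,0)$-form $\sigma$. It is also represented by a $(1,1)$-form, so $\int_X\sigma\wedge\bar\sigma=0$. Thus {\bf b} implies {\bf c}.

Assume {\bf c}. We first reduce to $\deg E=0$. If $\theta=0$ this is automatic: a first Chern form can be written as $d(a+\bar a)$ with a $\db$-closed $(0,1)$-form $a$, and its degree is $2\,\mathrm{Re}\deg\partial a=0$. If $\theta\ne0$, consider the flat line bundle $L_s$ with connection $d+s\theta$, where $s\in\R$. The constant metric has Chern curvature $2s\eta$, so $\deg L_s=-s/\pi$. We may replace $E$ by $E\otimes L_s$ for a suitable $s$.

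Choose a filtration of $E$ with stable torsion-free quotients $Q_i$ of degree zero. The double duals $Q_i^{**}$ are stable bundles of degree zero. By Buchdahl's theorem \cite{Bu1}, each of them has a Hermitian metric with primitive Chern curvature $F_i$. With the usual normalization of the norm, the Chern--Weil formula gives
\[
0=\int_X\ch_2(E)=-\sum_i\Bigl(\frac{\|F_i\|^2}{8\pi^2}+\mathrm{length}\,(Q_i^{**}/Q_i)\Bigr).
\]
So all $Q_i$ are unitary bundles, and Theorem \ref{main} yields {\bf a}.
\end{proof}

\section{Manifolds of higher dimension}
\label{s5}

Recall that $X$ satisfies the $\partial\db$-lemma if every exact scalar form of pure type is $\partial\db$-exact. That this property need not persist with twisted coefficients was observed by Angella and Kasuya \cite{AK1}, and part {\bf b} below exploits this phenomenon. We write $e_{ij}$ for the elementary matrices.

\begin{theorem}
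\label{counter}
{\bf a} For every $n\ge3$ there is a compact complex $n$-fold with a numerically flat bundle of rank two which has no flat holomorphic connection.

{\bf b} There is a compact complex threefold satisfying the $\partial\db$-lemma, with a numerically flat bundle which has no holomorphic connection.

{\bf c} There is a compact complex manifold on which every extension of one unitary bundle by another has an adapted connection, while some numerically flat bundle of rank three has no flat holomorphic connection.
\end{theorem}

\begin{proof}
{\bf a} Let $M$ be the quotient of $(\C^2\setminus0)\times(\C^{n-1}\setminus0)$ by the action $t\cdot(u,v)=(e^tu,e^{it}v)$ of $\C$. This is a Calabi--Eckmann manifold \cite{CE}. It is diffeomorphic to $S^3\times S^{2n-3}$, hence simply connected. The action $v\mapsto e^{2\pi\zeta}v$ makes it a principal bundle over $\PP^1\times\PP^{n-2}$ under the elliptic curve $T=\C/(\Z+i\Z)$.

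Under the action of $t$, the function $\log|v|^2+i\log|u|^2$ changes by $2it$, which is holomorphic in $t$. Therefore
\[
\beta=\frac1{2\pi}\,\db\bigl(\log|v|^2+i\log|u|^2\bigr)
\]
descends to a $T$-invariant $\db$-closed form on $M$. Its restriction to a $T$-orbit is $d\bar\zeta$. The operator $\db+\beta e_{12}$ defines an extension of $\Oh$ by $\Oh$. Its restriction to an orbit does not split and so has only a one-dimensional space of sections. Hence the bundle is non-trivial. As $M$ is simply connected, it cannot be flat.

{\bf b} We use manifolds going back to Nakamura \cite{Na}. Choose a matrix in $\mathrm{SL}_2(\Z)$ with eigenvalues $e^{\pm a}$, $a>0$. Then there is a lattice $\Lambda_0\subset\R^2$ which is preserved by $\mathrm{diag}(e^a,e^{-a})$. For $b>0$ let $X_b$ be the quotient of $\C^3$, with coordinates $(z,w_1,w_2)$, by the translations of $w$ by $\Lambda_0+i\Lambda_0$ and the maps
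\[
(z,w)\mapsto(z+ib,w),\qquad (z,w_1,w_2)\mapsto(z+a,e^aw_1,e^{-a}w_2).
\]
Angella and Kasuya prove that $X_b$ satisfies the $\partial\db$-lemma if $b\notin\pi\Z$. This is case (iii) of the completely solvable Nakamura manifold in \cite{AK2}. Put $X=X_{2\pi/3}$ and $X'=X_{2\pi}$, and let $q:X'\to X$ be the natural cyclic \'etale covering of degree three.

On $X'$ the holomorphic cotangent bundle is trivial, with frame $dz$, $e^{-z}dw_1$, $e^zdw_2$. The forms
\[
\beta_1=e^{-z}d\bar w_1,\qquad \beta_2=e^zd\bar w_2
\]
are defined on $X'$ and $\db$-closed. Their classes in $H^1(X',\Oh)$ are linearly independent, as one sees by restricting to the torus $z=0$. Let $E'$ be the extension of $\Oh$ by $\Oh$ given by $\db+\alpha e_{12}$, where $\alpha=\beta_1+\beta_2$.

Suppose that $d+\alpha e_{12}+(B_{ij})$ is a holomorphic connection on $E'$, with $(1,0)$-forms $B_{ij}$. The $(1,1)$-part of its curvature vanishes, that is
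\begin{gather*}
\db B_{21}=0,\qquad \db B_{11}+\alpha\wedge B_{21}=0,\qquad \db B_{22}+B_{21}\wedge\alpha=0,\\
\db B_{12}+(B_{11}-B_{22})\wedge\alpha+dz\wedge(\beta_2-\beta_1)=0 .
\end{gather*}
We have $H^1(X',\Omega^1_{X'})=H^0(X',\Omega^1_{X'})\otimes H^1(X',\Oh)$ and $[\alpha]\ne0$. So the first two equations give $B_{21}=0$, and then $B_{11}$ and $B_{22}$ are holomorphic. Let $\lambda\in\C$ be the coefficient of $dz$ in $B_{11}-B_{22}$. The last equation gives
\[
(\lambda-1)[\beta_1]+(\lambda+1)[\beta_2]=0,
\]
a contradiction.

The bundle $E=q_*E'$ on $X$ is an extension of the unitary bundle $q_*\Oh$ by itself. Its pullback $q^*E$ has $E'$ as a direct summand. A holomorphic connection on $E$ would therefore induce one on $E'$.

{\bf c} Let $I$ be the Iwasawa manifold. It is a principal $T$-bundle over the abelian surface $S=T\times T$. It has $T$-invariant holomorphic $1$-forms $\varphi_1,\varphi_2,\varphi_3$, where $\varphi_1,\varphi_2$ are the pullbacks of the standard forms on $S$, the form $\varphi_3$ restricts to $d\zeta$ on the fibres, and $d\varphi_3=-\varphi_1\wedge\varphi_2$. Take $M$ and $\beta$ from {\bf a} with $n=3$, and put
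\[
X=(I\times M)/T
\]
for the diagonal action. The projection $p:X\to S$ is a holomorphic fibre bundle with fibre $M$. The form $\gamma=\bar\varphi_3-\beta$ descends to $X$ and satisfies $\db\gamma=-\bar\varphi_1\wedge\bar\varphi_2$. Hence
\[
\db+\bar\varphi_1e_{12}+\bar\varphi_2e_{23}+\gamma e_{13}
\]
is integrable and defines a numerically flat bundle of rank three. As in {\bf a}, its restriction to a fibre of $p$ is non-trivial. So it is not flat.

It remains to treat extensions of unitary bundles. By \eqref{eq3} it suffices to show that for every unitary bundle $V$, each class in $H^1(X,V)$ contains a closed $(0,1)$-form. Since $M$ is simply connected, $\pi_1(X)=\pi_1(S)$ is abelian. We may therefore assume $V=p^*L$ with a unitary line bundle $L$ on $S$.

The Leray sequence for $M\to\PP^1\times\PP^1$ shows that $H^1(M,\Oh)=\C[\beta]$. Thus $\gamma$ trivializes $R^1p_*\Oh$, and we obtain an exact sequence
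\[
0\to H^1(S,L)\to H^1(X,p^*L)\to H^0(S,L)\to H^2(S,L)\to H^2(X,p^*L).
\]
If $L$ is non-trivial, then all its cohomology vanishes, so $H^1(X,p^*L)=0$. If $L$ is trivial, the last map kills $[\bar\varphi_1\wedge\bar\varphi_2]\ne0$, so $H^0(S,\Oh)\to H^2(S,\Oh)$ is injective. Therefore $H^1(X,\Oh)$ is spanned by the closed forms $\bar\varphi_1$ and $\bar\varphi_2$.
\end{proof}

Part {\bf c} shows that Theorem \ref{main} is not a formal consequence of Proposition \ref{hone}. The control of products in Propositions \ref{prod} and \ref{trans} is essential.

\end{document}
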